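\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{{\mathcal F}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\LL}{{\mathbf L}}
\newcommand{\La}{\Lambda}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Si}{\Sigma}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\MHM}{{\rm MHM}}
\newcommand{\Sing}{{\rm Sing}\,}
\newcommand{\vir}{{\rm vir}}
\begin{document}
\title[Hirzebruch-Milnor classes via logarithmic forms]
{Hirzebruch-Milnor Classes of Complete Intersections via Logarithmic Forms}
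\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Maxim, Saito and Sch\"urmann on the
Hirzebruch-Milnor classes of global complete intersections with arbitrary
singularities. One calculation with line bundles on an embedded resolution
replaces the specialization theorem for Hodge modules, the iterated nearby
cycles and the deformation arguments. It yields a closed formula in the
integral Grothendieck group of the singular locus, in which the auxiliary
general sections do not appear.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Hirzebruch's class $T_y^*(TX)\cap[X]$ of a complex manifold [Hi] has two
natural extensions to a singular complete intersection $X$. The class
$T_{y*}(X)$ of Brasselet, Sch\"urmann and Yokura [BSY] comes from the Hodge
theory of $X$. The virtual class $T^{\vir}_{y*}(X)$ comes from its virtual
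tangent bundle. Maxim, Saito and Sch\"urmann ([MSS1], Theorem~1) localized
the difference on the singular locus, and expressed it inductively by
vanishing cycles. Our purpose is to prove their theorem more simply.
\sk
Let $P$ be a smooth complex projective variety of pure dimension $n+r$.
For $j\in[1,r]$, let $L_j$ be a line bundle generated by a subspace
$V_j\subset\Gamma(P,L_j)$, and let $s_j\in\Gamma(P,L_j)$. Write $Y^{(j)}$ for
the zero scheme of $s_1,\dots,s_j$, so that $Y^{(0)}=P$, and put
$$X:=Y^{(r)},\quad Y:=Y^{(r-1)},\quad\Si:=\Sing X.$$
We assume throughout that
$$Y^{(j)}\ \hbox{has pure codimension $j$, and}\quad\Sing Y^{(j)}\subset X
\quad(j\in[1,r]).\leqno{\rm(A)}$$
The scheme $X$ may be reducible or non-reduced. The situation of [MSS1] is
the case where the $L_j$ are positive powers of one very ample line bundle
and $V_j=\Gamma(P,L_j)$.
\sk
Take general sections $s'_j\in V_j$ with zero schemes $P_j$, and put
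$$X':=Y\cap P_r,\quad\Si':=\Sing X',\quad f:=(s_r/s'_r)|_{Y\setminus X'}.$$
We regard $X'$ as the complete intersection defined by $s_1,\dots,s_{r-1}$
in the smooth variety $P_r$. It again satisfies (A), and $\Si'\subset\Si$,
see (4.2). Inclusions $A\subset B$ are written $i_{A,B}$.
\ms\nin
{\bf Theorem~1} ([MSS1]). {\it There is a class
$M_y(X)\in\HH_{\bullet}(\Si)[y]$, equal to zero if $r=0$, such that for
$r\ge1$ and general $s'_r$
$$T^{\vir}_{y*}(X)-T_{y*}(X)=(i_{\Si,X})_*M_y(X),\leqno(0.1)$$
$$M_y(X)=T_{y*}\bigl((i_{\Si\setminus X',\Si})_!\,\varphi_f\Q_{h,Y}\bigr)
+(i_{\Si',\Si})_*M_y(X').\leqno(0.2)$$
For general $s'_1,\dots,s'_r$ there is a mixed Hodge module
$\M(s'_1,\dots,s'_r)$ on $\Si$ with
$$M_y(X)=(-1)^nT_{y*}\bigl(\M(s'_1,\dots,s'_r)\bigr).\leqno(0.3)$$
The class $M_y(X)$ does not depend on the $s'_j$ or on the $V_j$.}
\ms
We deduce this from a formula for coherent sheaves. Put
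$$W_j:=Y^{(j-1)}\cap P_{j+1}\cap\dots\cap P_r,\quad
f_j:=(s_j/s'_j)|_{W_j\setminus P_j},$$
and let $\M_j$ be the extension by zero of $\varphi_{f_j}\Q_{h,W_j}[n]$ to
$Y^{(j)}$. For each $j$ choose an embedded resolution
$\pi:\Yt\to Y^{(j-1)}$ of $Y^{(j)}$ as in (3.1). Let $D$ be the divisor of
$\pi^*s_j$, let $E:=D_{\rm red}$, and let $D'$ be the part of $D$ lying over
$\Si$. With the motivic Chern class $\DR_y$ recalled in (1.1), define
$$\rho_j:=\frac{1-L_j^{-1}}{1+yL_j^{-1}}\in K^0(P)[[y]],$$
$$\Phi_j:=\pi_*\Bigl(\frac{\La_y[\Omega^1_{\Yt}(\log E)]}{1+yL_j^{-1}}\,
[\Oc_{D'}(-E)]\Bigr)-(1-\rho_j)\,\DR_y[\Si]\in K_0(\Si)[[y]].$$
No section $s'_k$ enters these definitions.
\ms\nin
{\bf Theorem~2.} {\it For general $s'_1,\dots,s'_r$, each $\M_j$ is a mixed
Hodge module on $\Si$, its classes $\DR_y[\M_j]$ and $T_{y*}(\M_j)$ on $\Si$
are polynomials in $y$, and
$$(-1)^n\DR_y[\M_j]=\rho_{j+1}\cdots\rho_r\,\Phi_j\quad\hbox{in}\ \
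K_0(\Si)[y].\leqno(0.4)$$
Furthermore}
$$\DR^{\vir}_y[X]-\DR_y[X]=(i_{\Si,X})_*\sum_{j=1}^r
\rho_{j+1}\cdots\rho_r\,\Phi_j\quad\hbox{\it in}\ \ K_0(X)[y].\leqno(0.5)$$
\sk
Theorem~1 follows with $\M(s'_1,\dots,s'_r):=\bigoplus_j\M_j$. Since (0.2)
determines $M_y(X)$ by induction on $r$, this is the same class on $\Si$ as
in [MSS1], although the module representing it is constructed differently.
\sk
The idea of the proof is as follows. On $\Yt$, the class of the nearby
cycles is a sum of cyclic coverings of the strata of $E$. These coverings
depend on $s'_j$. But if we extend their sheaves of functions with residues
in $(0,1]$, we get sums of line bundles which do not depend on $s'_j$. Taken
over all strata, these line bundles add up to $\Oc_D(-E)$. This is the
restriction to $D$ of the sheaf $\Oc_{\Yt}(-E)$ that computes
$\DR_y[\Yt\setminus E]$. One calculation therefore gives both the comparison
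with the virtual class and the independence of the choices.
\sk
The proof in [MSS1] deforms $X$ in an $r$-parameter family and takes iterated
nearby cycles. It needs Sch\"urmann's specialization theorem [Sch2] (proved
with the $V$-filtration), Verdier's Riemann-Roch theorem, the vanishing of
$\varphi$ along the base locus of a pencil, the compatibility of nearby
cycles with non-characteristic restriction, and a further deformation for the
independence of the $s'_j$. We use none of these steps. Among later works,
[MSS2] treats hypersurfaces by the specialization method, [DMO] defines
related classes by deformation to the normal cone, and [CCMS] reduces the
image of (0.1) in $P$ to a hypersurface, to which it applies the theorem of
[MSS1].
\sk
Besides resolution of singularities and the formal properties of mixed Hodge
modules, we quote two classical normal crossing formulas, (1.3.1) and
(1.4.1). Neither involves virtual classes or Gysin morphisms. In [MSS1] they
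serve only in Section~5, to evaluate the answer after the theorem is proved.
Several of our ideas have precedents. The rounded divisors attached to cyclic
coverings are those of Esnault and Viehweg [EV], and Budur [Bu] combined them
with the Denef-Loeser formula to study the spectrum. Aluffi [Al] obtained
Verdier's specialization of Chern classes by a calculation on a resolution.
The operators $\rho_j$ go back to Hirzebruch's virtual genus [Hi]. Formula
(3.4.2) has a Chern class counterpart in [PP], [Sch3], and it corresponds to
[CMSS], Theorem~3.2 for a function on a smooth variety.
\sk
Section~1 states the results that we quote. Section~2 contains elementary
facts on intersecting with divisors. The calculation on the resolution
occupies Section~3, and both theorems are deduced in Section~4.
\ms\nin
{\bf Conventions.}
\sk\nin
1. Varieties may be reducible or empty, and $\Sing Z$ is the non-smooth locus
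of a scheme $Z$. The group $\HH_k(Z)$ is $H^{\rm BM}_{2k}(Z,\Q)$ or
${\rm CH}_k(Z)_{\Q}$; the proof is the same for both.
\sk\nin
2. $K^0(Z)$ and $K_0(Z)=K_0(Z_{\rm red})$ are the Grothendieck groups of
vector bundles and of coherent sheaves. We often omit pull-backs of bundles
and direct images under closed embeddings, and name instead the group in
which an identity holds. Fractions are expanded as power series in $y$.
\sk\nin
3. As in [MSS1], $\psi_f$ and $\varphi_f$ lift the unshifted functors on
$\Q$-complexes. They are applied on the open set where $f$ is defined.

\bs\bs
\centerline{\bf 1. Hirzebruch classes and nearby cycles}
\bs\nin
This section collects the definitions and the known results used below.
\ms\nin
{\bf 1.1.~Hirzebruch classes} (see [BSY], [Sch1]). Let $Z$ be projective.
For $\M\in D^b\MHM(Z)$ one defines
$$\DR_y[\M]:=\sum_{i,p}(-1)^i[{\mathcal H}^i\Gr_F^p\DR(\M)](-y)^p,\quad
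T_{y*}(\M):=td_{(1+y)*}\DR_y[\M].$$
Here $td_{(1+y)*}$ is the Todd transformation
$K_0(Z)\to\HH_{\bullet}(Z)$ of [BFM], followed by multiplication by
$(1+y)^{-k}$ on $\HH_k(Z)$. The map $\DR_y$ factors through $K_0(\MHM(Z))$,
and it turns the Tate twist $\LL:=[\Q(-1)]$ into $-y$. Both $\DR_y$ and
$td_{(1+y)*}$ commute with proper direct images.

For a morphism $a:U\to Z$ we write $[U]:=[a_!\Q_{h,U}]\in K_0(\MHM(Z))$,
where $\Q_{h,U}$ is the constant Hodge complex. This defines a homomorphism
from the Grothendieck group $K_0({\rm Var}/Z)$ of varieties over $Z$,
compatible with restriction to subvarieties of $Z$. One sets
$T_{y*}(Z):=T_{y*}(\Q_{h,Z})$.

Let $\La_y[\F]:=\sum_p[\La^p\F]\,y^p$, which is multiplicative in exact
sequences. For smooth $W$ we have $\DR_y[W]=\La_y[\Omega^1_W]$ and
$T_{y*}(W)=T_y^*(TW)\cap[W]$, both polynomial in $y$. By resolution of
singularities, smooth projective varieties over $Z$ generate
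$K_0({\rm Var}/Z)$. Hence
$$\DR_y[U]\ \ \hbox{and}\ \ td_{(1+y)*}\DR_y[U]\ \ \hbox{are polynomials in
$y$ for every}\ U\to Z.\leqno(1.1.1)$$

The virtual classes are defined, as in [MSS1], (1.3), by
$$\DR_y^{\vir}[Y^{(j)}]:=
\frac{\La_y[\Omega^1_P]}{\prod_{k\le j}(1+yL_k^{-1})}\,[\Oc_{Y^{(j)}}],\quad
T^{\vir}_{y*}(X):=td_{(1+y)*}\DR_y^{\vir}[X].$$
\ms\nin
{\bf 1.2.~Nearby and vanishing cycles} (see [Sa]). For a function $g$ on a
variety $W$ there is a distinguished triangle
$$\Q_{h,g^{-1}(0)}\to\psi_g\Q_{h,W}\to\varphi_g\Q_{h,W}
\buildrel{+1}\over\longrightarrow.\leqno(1.2.1)$$
The last term vanishes where $W$ is smooth and $g$ is a submersion. The
functor $\psi_g$ commutes with projective direct images, and depends only on
the restriction to $\{g\ne0\}$. The functor $\varphi_g[-1]$ preserves mixed
Hodge modules, as does extension by zero under an affine open embedding. If
$W$ is a local complete intersection of pure dimension $d$, then $\Q_W[d]$ is
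perverse ([Di], Theorem~5.1.20), so $\Q_{h,W}[d]$ is a mixed Hodge module.
\ms\nin
{\bf 1.3.~Logarithmic forms.} Let $B=\sum_bB_b$ be a reduced simple normal
crossing divisor on a smooth projective variety $Z$. Here and below, the
smooth divisors $B_b$ may be disconnected. Let
$\gamma:\Ut\to Z\setminus B$ be finite and \'etale. Let $\V$ be the Deligne
extension of $\gamma_*\Oc_{\Ut}$, that is, the unique locally free extension
on which the natural connection is logarithmic and the eigenvalues of its
residues lie in $(0,1]$. Then
$$\DR_y[\Ut]=\La_y[\Omega^1_Z(\log B)]\,[\V]\quad\hbox{in}\ \ K_0(Z)[y].
\leqno(1.3.1)$$
This is the logarithmic comparison theorem ([Sa], Proposition~3.11) for the
variation $\gamma_*\Q$ of type $(0,0)$. If $\gamma$ is the identity, then
$\V=\Oc_Z(-B)$. We also note that the residue sequence gives
$$[\Omega_Z^1(\log B)]=[\Omega^1_Z]+\sum_b\bigl(1-[\Oc_Z(-B_b)]\bigr)
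\quad\hbox{in}\ \ K^0(Z).\leqno(1.3.2)$$
\ms\nin
{\bf 1.4.~The Denef-Loeser formula.} Let $g$ be a function on a smooth
variety $W$ whose divisor $\sum_im_iE_i$ has simple normal crossings. For a
non-empty set $I$ of indices, put
$$U_I:=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i,\qquad
m_I:=\gcd(m_i\mid i\in I).$$
Near a point of $U_I$ choose equations $x_i$ of the $E_i$, and write
$g=uz^{m_I}$, where $z=\prod_{i\in I}x_i^{m_i/m_I}$ and $u$ is a unit. The
local coverings $\{uw^{m_I}=1\}$ glue to a finite \'etale covering
$\Ut_I\to U_I$ by the following rule: when $z$ is multiplied by a unit, $w$
is multiplied by the same unit. Then
$$[\psi_g\Q_{h,W}]=\sum_{I\ne\emptyset}(1-\LL)^{|I|-1}[\Ut_I]\quad
\hbox{in}\ \ K_0\bigl(\MHM(g^{-1}(0))\bigr).\leqno(1.4.1)$$
See [DL], [Lo], Section~5, and [GLM], Proposition~3.17; we forget the
monodromy action. The formula records that the Milnor fiber of a monomial is
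homotopic to a disjoint union of tori of rank $|I|-1$, indexed by a fiber of
$\Ut_I\to U_I$.

\bs\bs
\centerline{\bf 2. Gysin morphisms and general sections}
\bs\nin
We now describe intersection with the given sections $s_j$, and then with the
general sections $s'_j$.
\ms\nin
{\bf 2.1.~Gysin morphisms.} For a coherent sheaf $\F$ on $Y^{(j-1)}$, the
kernel and cokernel of $s_j:\F\otimes L_j^{-1}\to\F$ are sheaves on
$Y^{(j)}$. By the snake lemma, the rule
$$G_j[\F]:=(1+yL_j^{-1})^{-1}\bigl([{\rm Coker}\,s_j]-[{\rm Ker}\,s_j]\bigr)$$
defines a $K^0(P)[[y]]$-linear map
$G_j:K_0(Y^{(j-1)})[[y]]\to K_0(Y^{(j)})[[y]]$. By (A), the sections
$s_1,\dots,s_j$ form a regular sequence along $Y^{(j)}$. So
$$G_j\,\DR_y^{\vir}[Y^{(j-1)}]=\DR_y^{\vir}[Y^{(j)}].\leqno(2.1.1)$$
Since $s_j$ acts by zero on sheaves on $Y^{(j)}$, we have
$$G_j\,\xi=\rho_j\,\xi\quad\hbox{for}\ \ \xi\in K_0(Y^{(j)})[[y]].
\leqno(2.1.2)$$
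Finally, let $\pi:\Yt\to Y^{(j-1)}$ be a proper morphism such that $\pi^*s_j$
defines a Cartier divisor $D$, and let $\F$ be a vector bundle on $\Yt$. The
long exact sequence of direct images of
$0\to\F\otimes L_j^{-1}\to\F\to\F|_D\to0$ gives
$$G_j\,\pi_*[\F]=(1+yL_j^{-1})^{-1}\pi_*[\F|_D]\quad\hbox{in}\ \
K_0(Y^{(j)})[[y]].\leqno(2.1.3)$$
\ms\nin
{\bf 2.2.~General sections.} For $K\subset[1,r]$ put
$\rho_K:=\prod_{k\in K}\rho_k$. For a scheme $W$ over $P$, let
$W_K\subset W$ be the zero scheme of the $s'_k$ $(k\in K)$.

Assume $W$ is smooth. We call $s'=(s'_1,\dots,s'_r)$ {\it transversal} to $W$
if every $W_K$ is smooth of pure codimension $|K|$, possibly empty. This
holds on a dense Zariski-open subset of $\prod_kV_k$. Indeed, the pairs
$(w,s')$ with $w\in W_K$ form a subbundle of corank $|K|$ of
$W\times\prod_kV_k$, and generic smoothness applies to its projection to
$\prod_kV_k$. For transversal $s'$ and a vector bundle $\F$ on $W$, the
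conormal sequence and the Koszul complex give
$$[\Omega^1_{W_K}]=[\Omega^1_W]-\sum_{k\in K}L_k^{-1},\qquad
\frac{[\F|_{W_K}]}{\prod_{k\in K}(1+yL_k^{-1})}=\rho_K[\F],\leqno(2.2.1)$$
in $K^0(W_K)$ and $K_0(W)[[y]]$ respectively.

The only genericity we need is transversality to finitely many smooth
projective varieties over $P$, all fixed before $s'$ is chosen. Thus
``general'' refers to a dense Zariski-open subset of $\prod_kV_k$, stable
under rescaling each $s'_k$. In particular $s'_r,\dots,s'_1$ may be chosen
one after another, as in [MSS1].
\ms\nin
{\bf 2.3.~Lemma.} {\it Let $Z\subset P$ be closed. For general $s'$ and every
$K$, we have $\DR_y[Z_K]=\rho_K\DR_y[Z]$ in $K_0(Z)[[y]]$.}
\ms\nin
{\it Proof.} Write $[Z]=\sum_\nu c_\nu[W^\nu]$ in $K_0({\rm Var}/Z)$ with the
$W^\nu$ smooth and projective, and take $s'$ transversal to them. Base change
gives $[Z_K]=\sum_\nu c_\nu[W^\nu_K]$. By (2.2.1),
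$\DR_y[W^\nu_K]=\rho_K\DR_y[W^\nu]$ on $W^\nu$. The lemma follows by the
projection formula.

\bs\bs
\centerline{\bf 3. Calculation on an embedded resolution}
\bs\nin
Throughout this section $j\in[1,r]$ is fixed. Our goal is Proposition~(3.4).
\ms\nin
{\bf 3.1.~Notation.} At a point of $X\setminus\Si$ the differentials of
$s_1,\dots,s_r$ are independent. So (A) implies $\Sing Y^{(k)}\subset\Si$ for
all $k$. Thus $Y^{(j-1)}\setminus\Si$ is smooth and dense in $Y^{(j-1)}$, and
$Y^{(j)}\setminus\Si$ is a smooth divisor on it. By Hironaka's theorem there
is a projective resolution $\pi:\Yt\to Y^{(j-1)}$, an isomorphism outside
$\Si$, such that the divisor $D$ of $\pi^*s_j$ has simple normal crossings
and $\pi^{-1}(\Si)$ is a union of its components.

The remaining components have multiplicity one. They are also disjoint: if
two of them met, some common point would lie on no third component, and $D$
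would be singular at a point outside $\pi^{-1}(\Si)$. We group them into one
smooth divisor $E_0$, possibly empty. So
$$D=\sum_{i\in A}m_iE_i,\quad m_0=1,\quad D'=D-E_0,\quad
\pi^{-1}(\Si)=\bigcup_{i\ne0}E_i,$$
with $A=\{0,1,\dots,N\}$. For $J\subset A$ write $E(J):=\sum_{i\in J}E_i$,
so that $E=E(A)$. Put
$$\lambda:=(1+yL_j^{-1})^{-1}\La_y[\Omega^1_{\Yt}(\log E)].$$
The letter $I$ always denotes a non-empty subset of $A$. On
$E_I:=\bigcap_{i\in I}E_i$ we define the vector bundle
$$\V_I:=\bigoplus_{\al}\Oc_{E_I}\bigl(-\lfloor\al D\rfloor-E(A\setminus I)
\bigr),$$
where $\al$ runs over $1/m_I,2/m_I,\dots,1$. These are the $\al\in(0,1]$
such that $\al m_i\in\Z$ for all $i\in I$.
\ms\nin
{\bf 3.2.~Lemma.} {\it We have}
$$\sum_{I\ne\{0\}}[\V_I]=[\Oc_{D'}(-E)]\ \ \hbox{\it in}\ K_0(D'),\qquad
\sum_I[\V_I]=[\Oc_D(-E)]\ \ \hbox{\it in}\ K_0(D).$$
\ms\nin
{\it Proof.} Let $J\subset A$ and $J':=J\setminus\{0\}$. We first check that
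$$[\Oc_{E(J')}]=\sum_{I\subset J,\ I\ne\{0\}}
\bigl[\Oc_{E_I}(-E(J\setminus I))\bigr]\quad\hbox{in}\ \ K_0(D').
\leqno(3.2.1)$$
The sheaf $\Oc_{E(J')}$ has a filtration with quotients
$\Oc_{E_i}(-\sum_{k\in J',\,k<i}E_k)$ for $i\in J'$. For a line bundle $\F$
on $E_I$ and $k\notin I$ we have $[\F]=[\F(-E_k)]+[\F|_{E_k}]$. Apply this to
the $i$-th quotient, successively for every $k\in J$ with $k=0$ or $k>i$. We
obtain exactly the terms of (3.2.1) with $\min(I\setminus\{0\})=i$. This
proves (3.2.1).

For $\al\in(0,1]$ put $J_\al:=\{i\in A\mid\al m_i\in\Z\}$, which is empty for
all but finitely many $\al$. If $I\subset J_\al$, then
$$\lceil\al D\rceil+E(J_\al\setminus I)=\lfloor\al D\rfloor+E(A\setminus I).$$
Twist (3.2.1) for $J=J_\al$ by $-\lceil\al D\rceil=-E_0-\lceil\al D'\rceil$,
and sum over $\al$. This gives
$$\sum_{I\ne\{0\}}[\V_I]=\sum_{\al\in(0,1]}
\bigl[\Oc_{E(J'_\al)}(-E_0-\lceil\al D'\rceil)\bigr].$$
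For small $\e>0$ we have
$\lceil(\al+\e)D'\rceil=\lceil\al D'\rceil+E(J'_\al)$. So the sheaves on the
right are the successive quotients of the chain of ideals
$\Oc_{\Yt}(-E_0-\lceil\beta D'\rceil)$, $\e\le\beta\le1+\e$. The chain starts
at $\Oc_{\Yt}(-E)$ and ends at $\Oc_{\Yt}(-E-D')$, which proves the first
formula. The second follows because $\V_{\{0\}}=\Oc_{E_0}(-E-D')$ is the
kernel of the surjection $\Oc_D(-E)\to\Oc_{D'}(-E)$. Lemma~(3.2) is proved.
\ms
Now let $K\subset[j+1,r]$, and take $s'$ transversal to $\Yt$ and to all the
$E_I$. Let $H$ be the divisor of $\pi^*s'_j$. Then $\Yt_K$ is smooth, and
$E+H$ cuts out a simple normal crossing divisor on it. So (1.4) applies to
$g:=\pi^*(s_j/s'_j)$ on $\Yt_K\setminus H$. It provides coverings
$\gamma:\Ut_I\to U_I=Z_I\setminus B_I$, where
$$Z_I:=(E_I)_K,\qquad B_I:=\bigl(H+E(A\setminus I)\bigr)|_{Z_I}.$$
\ms\nin
{\bf 3.3.~Lemma.} {\it In $K_0(E_I)[[y]]$ we have}
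$$(1+y)^{|I|-1}\,\DR_y[\Ut_I]=\rho_K\,\lambda\,[\V_I].$$
\ms\nin
{\it Proof.} We compute the two factors in (1.3.1). Locally on $\Yt$, choose
equations $x_i$ of the $E_i$. Then $g=h^{-1}\prod_ix_i^{m_i}$ for an equation
$h$ of $H$, and $\Ut_I$ is given by
$w^{m_I}=h\prod_{i\notin I}x_i^{-m_i}$. The functions
$$e_\al:=w^{\al m_I}\prod_{i\notin I}x_i^{\lfloor\al m_i\rfloor+1}\qquad
(\al=1/m_I,2/m_I,\dots,1)$$
form a basis of $\gamma_*\Oc_{\Ut_I}$, and
$$\frac{de_\al}{e_\al}=\al\,\frac{dh}{h}+\sum_{i\notin I}
\bigl(\lfloor\al m_i\rfloor+1-\al m_i\bigr)\frac{dx_i}{x_i}.$$
All the coefficients lie in $(0,1]$, so the $e_\al$ form a local frame of the
Deligne extension. (No factor $h$ is needed in $e_\al$; this is why $s'_j$
disappears.) By the gluing rule in (1.4), a change of the $x_i$ multiplies
$e_\al$ by the same unit as the monomial
$$\prod_{i\in I}x_i^{\al m_i}\prod_{i\notin I}x_i^{\lfloor\al m_i\rfloor+1},$$
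which generates $\Oc_{\Yt}(-\lfloor\al D\rfloor-E(A\setminus I))$. Hence the
Deligne extension is isomorphic to $\V_I|_{Z_I}$.

Next, the conormal bundle of $Z_I$ in $\Yt$ is the sum of the
$\Oc(-E_i)$ $(i\in I)$ and the $L_k^{-1}$ $(k\in K)$, and
$\Oc(-H)=L_j^{-1}$. Applying (1.3.2) to $(Z_I,B_I)$ and to $(\Yt,E)$, we get
in $K^0(Z_I)$
$$[\Omega^1_{Z_I}(\log B_I)]+|I|-1=[\Omega^1_{\Yt}(\log E)]-L_j^{-1}
-\sum_{k\in K}L_k^{-1}.$$
Apply $\La_y$ and multiply by $[\V_I|_{Z_I}]$. By (1.3.1) this yields
$$(1+y)^{|I|-1}\,\DR_y[\Ut_I]=
\frac{\lambda\,[\V_I|_{Z_I}]}{\prod_{k\in K}(1+yL_k^{-1})},$$
and the right side is $\rho_K\lambda[\V_I]$ by (2.2.1). Lemma~(3.3) is
proved.
\ms\nin
{\bf 3.4.~Proposition.} {\it Let $s'$ be general, $K\subset[j+1,r]$, and
$W:=(Y^{(j-1)})_K$. Let $\Nc_K$ be the extension by zero of
$\varphi_{s_j/s'_j}\Q_{h,W}$ to $Y^{(j)}$. Then $\Nc_K$ is supported on
$\Si$, its classes $\DR_y[\Nc_K]$ and $T_{y*}(\Nc_K)$ on $\Si$ are
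polynomials in $y$, and
$$\DR_y[\Nc_K]=\rho_K\,\Phi_j\quad\hbox{in}\ \ K_0(\Si)[[y]].\leqno(3.4.1)$$
Furthermore}
$$G_j\,\DR_y[Y^{(j-1)}]=\DR_y[Y^{(j)}]+\Phi_j\quad\hbox{\it in}\ \
K_0(Y^{(j)})[[y]].\leqno(3.4.2)$$
\ms\nin
{\it Proof.} Let $\Psi_K$ be the extension by zero of
$\psi_{s_j/s'_j}\Q_{h,W}$ to $Y^{(j)}$. The projective morphism $\Yt_K\to W$
is an isomorphism over $\{s_j\ne0\}$. So (1.2) and (1.4.1) give
$$[\Psi_K]=\sum_I(1-\LL)^{|I|-1}[\Ut_I]\quad\hbox{in}\ \
K_0(\MHM(Y^{(j)})).\leqno(3.4.3)$$

Outside $\Si$, the pair $(W,W\cap Y^{(j)})$ agrees with the smooth pair
$(\Yt_K,(E_0)_K)$. Hence $\Nc_K$ is supported on $\Si$. The variety $\Ut_I$
lies over $\Si$ if $I\ne\{0\}$, and over its complement if $I=\{0\}$.
Restricting (3.4.3) and (1.2.1) to $\Si$, we obtain in $K_0(\MHM(\Si))$
$$[\Nc_K]=\sum_{I\ne\{0\}}(1-\LL)^{|I|-1}[\Ut_I]
-\bigl([\Si_K]-[\Si_{K\cup\{j\}}]\bigr).$$
Polynomiality follows from (1.1.1). By Lemmas~(3.3) and (3.2), $\DR_y$ sends
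the sum over $I$ to $\rho_K\pi_*(\lambda[\Oc_{D'}(-E)])$. By Lemma~(2.3), it
sends the last bracket to $\rho_K(1-\rho_j)\DR_y[\Si]$. This proves (3.4.1).

Now take $K=\emptyset$. By (3.4.3) and Lemmas~(3.3) and (3.2),
$$\DR_y[\Psi_\emptyset]=\pi_*\bigl(\lambda\,[\Oc_D(-E)]\bigr)\quad
\hbox{in}\ \ K_0(Y^{(j)})[[y]].\leqno(3.4.4)$$
Since $Y^{(j-1)}\setminus Y^{(j)}=\Yt\setminus E$, formula (1.3.1) for the
trivial covering gives
$$\DR_y[Y^{(j-1)}]=\pi_*\bigl(\La_y[\Omega^1_{\Yt}(\log E)]\,
[\Oc_{\Yt}(-E)]\bigr)+\DR_y[Y^{(j)}].$$
Therefore
\begin{align*}
G_j\,\DR_y[Y^{(j-1)}]
&=\pi_*\bigl(\lambda\,[\Oc_D(-E)]\bigr)+\rho_j\,\DR_y[Y^{(j)}]\\
&=\DR_y[\Psi_\emptyset]+\DR_y[Y^{(j)}\cap P_j]\\
&=\DR_y[\Nc_\emptyset]+\DR_y[Y^{(j)}].
\end{align*}
The first equality uses (2.1.3) and (2.1.2). The second uses (3.4.4) and
Lemma~(2.3). The third uses
$[\Psi_\emptyset]=[\Nc_\emptyset]+[Y^{(j)}\setminus P_j]$, which comes from
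(1.2.1). Together with (3.4.1) this gives (3.4.2), and Proposition~(3.4) is
proved.

\bs\bs
\centerline{\bf 4. Proofs of the main theorems}
\bs\nin
It remains to add up the formulas of Proposition~(3.4) over $j$.
\ms\nin
{\bf 4.1.~Proof of Theorem~2.} Take $K=[j+1,r]$ in Proposition~(3.4), so that
$W=W_j$ and $\M_j=\Nc_K[n]$. The scheme $W_j$ is defined in $P$ by $r-1$
equations, and it is the image of $\Yt_K$, which has pure dimension $n+1$.
So it is a local complete intersection of pure dimension $n+1$. The inclusion
of the complement of $P_j$ is an affine morphism. By (1.2), $\M_j$ is
therefore a mixed Hodge module. The assertions on its support and on
polynomiality, and formula (0.4), are contained in Proposition~(3.4).

Put $\Delta_j:=\DR^{\vir}_y[Y^{(j)}]-\DR_y[Y^{(j)}]$. Then $\Delta_0=0$, as
$P$ is smooth. Subtracting (3.4.2) from (2.1.1), we get
$$\Delta_j=G_j\,\Delta_{j-1}+\Phi_j\quad\hbox{in}\ \ K_0(Y^{(j)})[[y]].$$
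By (2.1.2), $G_j$ acts as $\rho_j$ on classes coming from
$\Si\subset Y^{(j)}$. By induction, $\Delta_j$ is thus the image of
$\sum_{k\le j}\rho_{k+1}\cdots\rho_j\,\Phi_k\in K_0(\Si)[[y]]$. The case
$j=r$ is (0.5), whose right side is a polynomial by (0.4). Theorem~2 is
proved.
\ms\nin
{\bf 4.2.~Proof of Theorem~1.} Define
$$M_y(X):=td_{(1+y)*}\sum_{j=1}^r\rho_{j+1}\cdots\rho_r\,\Phi_j,\qquad
\M(s'_1,\dots,s'_r):=\bigoplus_{j=1}^r\M_j.$$
The first definition involves neither the $s'_j$ nor the $V_j$. Applying
$td_{(1+y)*}$ to (0.5) and (0.4) gives (0.1) and (0.3). By (0.3) and
Theorem~2, the class $M_y(X)$ lies in $\HH_\bullet(\Si)[y]$. By (0.3) it is
also independent of the resolutions, since $s'$ can be taken general for two
choices of them at once.

For (0.2), let ${\mathcal U}\subset\prod_jV_j$ be the dense open set of
general $s'$, and fix $s'_r$ in its image, which is dense and open in $V_r$.
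For $0\le j<r$, the section $s'_r$ cuts out a smooth divisor on the chosen
resolution of $Y^{(j)}$. So $Y^{(j)}\cap P_r$ has the expected dimension and
is smooth outside $\Si\cap P_r\subset X'$. We may also assume $P_r$ smooth.
Hence $X'\subset P_r$ satisfies (A) with the same $n$, and $\Si'\subset\Si$.

Choose $(s'_1,\dots,s'_{r-1})$ so that $s'\in{\mathcal U}$, and so that its
restriction to $P_r$ is general for $X'$ within the images of the $V_j$.
Both conditions hold on non-empty Zariski-open subsets of $\prod_{j<r}V_j$.
For $j<r$, the pair $(W_j,f_j)$ attached to $X'$ is the same as the one
attached to $X$, while $(W_r,f_r)=(Y,f)$. If $\M'$ denotes the module
attached to $X'$, we therefore have
$$\M(s'_1,\dots,s'_r)=(i_{\Si\setminus X',\Si})_!\,\varphi_f\Q_{h,Y}[n]\,
\oplus\,(i_{\Si',\Si})_*\M'.$$
Apply $(-1)^nT_{y*}$ and use (0.3) for $X$ and for $X'$. This gives (0.2),
and Theorem~1 is proved.
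\ms\nin
{\bf 4.3.~Remarks.} (i) Here is an example in which both terms of (0.2) are
non-zero. Take $P=\PP^3$, $s_1=x_0x_1$ and $s_2=x_0+x_1$. Then $X$ is a double
line in a plane, and $\Si=\PP^1$. Put $t:=[\Oc_\Si(-1)]$, so that
$(1-t)^2=0$. For $j=2$ the resolution is a disjoint union of two planes, and
$$\Phi_2=2t(1+yt)-(1-\rho_2)(1+yt^2)=t(1+yt).$$
This is the class of an affine line, in agreement with
$\varphi_f\Q_Y=\Q_{\Si\setminus X'}$. The curve $X'$ has one node, which
contributes $\rho_2\Phi_1=y(1-t)$. The sum is $(1+y)t$. Directly from the
definitions,
$$\DR_y^{\vir}[X]-\DR_y[X]=(1+yt)(1+t)-(1+yt^2)=(1+y)t.$$
\sk
(ii) The equations $s_j$ are fixed in Theorem~1, both here and in [MSS1].
The constancy of $M_y(X)$ for general generators of the ideal of $X$ is a
separate result ([MSS1], Proposition~4.4), which we neither use nor reprove.

\bs\bs
\end{document}
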